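\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\wt}{\bar{\omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Space--Time Trade-offs for\\
Approximate $k$-flat Nearest Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an integer $k\ge 1$. The \emph{approximate $k$-flat nearest neighbor}
($k$-ANN) problem asks us to store $n$ points in $\R^d$ so that, given a
$k$-flat, we can quickly find a point whose distance to the flat is
approximately minimum. It contains two classical problems: approximate
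nearest neighbor search for points in high dimensions ($0$-ANN), and
hyperplane emptiness in $\R^{k+1}$. The best previous data structure, by
Mulzer, Nguy\~{\^{e}}n, Seiferth, and Stein, turns a $0$-ANN structure with
query exponent $\rho$ into a $k$-ANN structure with query exponent slightly
above $k/(k+1-\rho)$. No structure with polynomial space was known to have a
query exponent below $k/(k+1)$, even for lines.

We show that $k$-ANN can be solved within the best known bounds for the harder
of its two special cases, along the whole space--time trade-off. From a $0$-ANN
structure with query time $n^\rho$ and space $n^{1+\sigma}$ we obtain, for every
$\gamma\in[0,k/(k+1)]$, a $k$-ANN structure with query time
$\tO(d+n^\rho+n^\gamma)$ and space
$\tO(dn+n^{1+\sigma}+n^{(k+1)(1-\gamma)})$. The approximation factor grows by
$1+\eps$. The overhead is polylogarithmic, except when $\gamma=\rho>0$ and
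$(k+1)(1-\gamma)=1+\sigma$, where it is $2^{O(\sqrt{\log n})}$. In particular,
we achieve polylogarithmic query time with polynomial space, for every $k$ and
every approximation factor greater than $1$.
\end{abstract}

\section{Introduction}

In nearest neighbor search, we preprocess a set $P\subset\R^d$ of $n$ points so
that the point of $P$ closest to a query can be found quickly. When $d$ is
large, the known efficient solutions are approximate: they return a point whose
distance is at most $c$ times the minimum, for a fixed $c>1$.

For point queries, a wide range of solutions is available. Polynomial space
suffices for polylogarithmic query time~\cite{HIM12,KOR00}. More generally,
Andoni, Laarhoven, Razenshteyn, and Waingarten (ALRW)~\cite{ALRW17} achieve query
time $n^{\rho+o(1)}$ with space $n^{1+\sigma+o(1)}$ whenever
\[
  c^2\sqrt{\rho}+(c^2-1)\sqrt{\sigma}\ \ge\ \sqrt{2c^2-1}.
\]
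(This is for the near neighbor problem; the reduction in~\cite{HIM12} extends it
to nearest neighbors.)

Less is known when the query is a $k$-dimensional flat, which can represent an
object with $k$ unknown linear parameters. Andoni, Indyk, Krauthgamer, and
Nguy\~{\^{e}}n (AIKN)~\cite{AIKN09} answer line queries in time $n^{1/2+t}$ with
polynomial space, for any $t>0$. Mulzer, Nguy\~{\^{e}}n, Seiferth, and Stein
(MNSS)~\cite{MNSS15} handle every constant $k$. Given a point structure with
query time $n^\rho$ and space $n^{1+\sigma}$, they obtain query time
$n^{k/(k+1-\rho)+t}$ and space about $n^{1+\sigma k/(k+1-\rho)}$. To our
knowledge, these are still the best worst-case bounds; recent work on line
queries uses proximity graphs and is evaluated experimentally~\cite{XYL26}.
Neither AIKN nor MNSS gets below $n^{k/(k+1)}$, however much polynomial space is
allowed. In contrast, polylogarithmic query times are known for the problem in
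which the data are flats and the query is a point~\cite{Magen07,Mahabadi15,ARS17}.

Two special cases limit what we can hope for. First, a point query $q$ can be
posed as the flat $\{q\}\times\R^k$. Second, for $d=k+1$, any approximate answer
reveals whether the query hyperplane contains a point of $P$. This
\emph{hyperplane emptiness} problem is the online version of Hopcroft's problem.
Up to lower-order factors, its best known solutions need space
$n^{(k+1)(1-\gamma)}$ for query time $n^\gamma$~\cite{Matousek93}. For the
restricted class of partition graphs, Erickson~\cite{Erickson00} proved matching
lower bounds at both ends of this curve and, in the plane, along all of it.

\medskip\noindent
\textbf{Our results.}
We show that these two special cases are the only obstacles. Throughout, $\tO$
hides a factor $(\eps^{-1}\log n)^{O(1)}$, and constants may depend on
$k,c,\rho,\sigma$, and $\gamma$. We use a real RAM with rounding and Gaussian
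random numbers. Probabilities refer to a fixed query.

\begin{theorem}\label{thm:main}
Fix $k\ge1$, $c\ge1$, $\rho\in[0,1]$, $\sigma\ge0$, and $\gamma\in[0,k/(k+1)]$,
and set $\tau=(k+1)(1-\gamma)$. Suppose that $c$-approximate \emph{point}
nearest neighbor queries on $m$ points in $\R^d$ can be answered, with
probability $2/3$, in time $m^\rho(d\log m)^{O(1)}$ and space
$m^{1+\sigma}(d\log m)^{O(1)}$. Then for every $n$-point set $P\subset\R^d$ and
every $\eps\in(0,1)$ there is a data structure with
\[
  \text{space } \tO(dn+n^{1+\sigma}+n^{\tau})
  \qquad\text{and}\qquad
  \text{query time } \tO(d+n^\rho+n^\gamma)
\]
that, given a $k$-flat $F$, finds a point $p\in P$ with
$\dist(p,F)\le(1+\eps)c\dist(P,F)$ with probability at least $1-1/n$. In the
single case where both $\gamma=\rho>0$ and $\tau=1+\sigma$, the two bounds carry
an extra factor $2^{O(\sqrt{\log n})}$. If the point structure can be built
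within its space bound, then so can ours, in expectation.
\end{theorem}

The table lists some consequences for approximation factor $c>1$. Here $t>0$ is
any constant and $\rho_c=2/c^2-1/c^4$. We omit polylogarithmic factors and the
dependence on $d$, and the last row assumes $c\le2$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Point structure & Our space & Our query time & MNSS query time\\
\hline
ALRW, $\sigma=0$ & $n^{1+t}$ & $n^{\max\{k/(k+1),\,\rho_c\}+t}$ & $n^{k/(k+1-\rho_c)+t}$\\
ALRW, $\rho=0$ & $n^{\max\{k+1,\,c^4/(c^2-1)^2\}+t}$ & $n^{t}$ & $n^{k/(k+1)+t}$\\
\cite{KOR00} & $n^{k+1}+n^{O(1/(c-1)^2)}$ & polylog & $n^{k/(k+1)+t}$\\
\hline
\end{tabular}
\end{center}

For example, for lines and $c=2$, the query exponent with almost linear space
drops from $0.64$ to $0.5$, and almost quadratic space gives query time $n^t$.
We also gain at the exact space bound of MNSS. Splitting the input of the point
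structure into groups of size $m^{k/(k+1-\rho)}$ reproduces their space exponent,
and Theorem~\ref{thm:main} then gives the query exponent
$\max\{k/(k+1),\,(1+(k-1)\rho)/(k+1-\rho)\}$. This is never larger than
$k/(k+1-\rho)$, and it is smaller for $k\ge2$ and $0<\rho<1$.

Theorem~\ref{thm:main} is optimal in the following conditional sense. A $k$-ANN
structure with query exponent $q$ and space exponent $s$ solves both special
cases with the same exponents. Conversely, we attain $(q,s)$ whenever some point
structure does and $s\ge(k+1)(1-q)$. Hence, any polynomial improvement would
improve the state of the art for point queries or for hyperplane emptiness.

\medskip\noindent
\textbf{Our techniques.}
From AIKN and MNSS we take the idea of combining random projections with
\emph{clusters}, sets that lie close to a flat and can be searched by
discretizing the query. They split $P$ into clusters of one size, and a query may
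have to visit all of them. We instead let a range searching structure produce the
clusters. A Gaussian projection to $\R^{k+1}$ maps $F$ to a hyperplane and the
near points into a slab. Simplicial partitions and cuttings, combined as
in~\cite{Matousek93}, cover the boundary of the slab by small sets, on which we
recurse with a new projection. The other pieces inside the slab become clusters
once a few outliers are removed, and these outliers can be identified before the
query is known. For this we use a greedy coreset in the style of~\cite{HV04}
together with the sampling argument of~\cite{GW01}.

Polylogarithmic query time needs a different method. We search for $k+1$ data
points that approximately determine the distances from all data points to $F$.
The search repeatedly doubles a determinant, as in the construction of
barycentric spanners~\cite{AK08}. Each step uses a table indexed by only $k$ of
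the points; tables of a related kind appear in~\cite{HIM18}. Damping the steps
and following a random order ensures that the nearest neighbor turns up in a
cluster that we can afford to store.

\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:main} states the guarantees of three substructures and derives
Theorem~\ref{thm:main} from them. Section~\ref{sec:prelim} collects the tools.
The substructures are built in Sections~\ref{sec:cluster}, \ref{sec:projection},
and~\ref{sec:pivot}.

\section{Main Data Structure and Algorithm Overview}\label{sec:main}

We may assume that $n$ is large and that $\eps\ge1/n$, since otherwise a linear
scan suffices. We first project to dimension $O(\eps^{-2}\log n)$, using
Lemma~\ref{lem:jl}. This accounts for the terms $dn$ and $d$ in
Theorem~\ref{thm:main} and, after rescaling $\eps$, lets us assume
$k<d=O(\eps^{-2}\log n)$ from now on. It suffices to succeed with probability
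$1-o(1)$: we repeat the entire construction $O(\log n)$ times and compare the
answers in the original space.

Similarly, we keep $O(\log n)$ copies of every point structure. Our point queries
will not depend on the random choices of these structures, and there are
polynomially many of them, so we may assume that all are answered correctly.
Statements on construction time assume that a point structure can be built in
time $\tO(m^{1+\sigma})$. Even for subsets of $P$, the $\tO$-notation refers to
$\log n$.

Call a point $p\in Q$ \emph{good} for $Q$ and $F$ if
$\dist(p,F)\le(1+\eps)c\dist(Q,F)$. The \emph{cluster structure}
(Section~\ref{sec:cluster}) handles sets whose points all have comparable
distances to $F$.

\begin{theorem}\label{thm:cluster}
Let $C\subset\R^d$ be an $m$-point set, and let $\Delta\ge1$. With time and space
$\tO(m^{1+\sigma})$ we can build a structure that, given a $k$-flat $F$, returns
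a point of $C$ in time $\tO(\Delta^{2k}m^\rho)$. The point is good for $C$ and
$F$ if $\dist(p,F)\le\Delta\dist(C,F)$ for all $p\in C$.
\end{theorem}

The \emph{projection structure} (Section~\ref{sec:projection}) either answers the
query or passes it on to smaller sets.

\begin{theorem}\label{thm:projection}
There are constants $E,\kappa,\delta_0>0$, depending only on $k$, with the
following property. Let $Q\subset\R^d$ have at most $m$ points, let
$\gamma\in[0,k/(k+1)]$, and let $2\le b\le m^{\delta_0}$. We can construct at
most $\kappa b^{(k+1)(1-\gamma)}$ subsets of $Q$ of size at most $m/b$, called
\emph{children}, and a structure of size $\tO(m^{1+\sigma})$. Given a $k$-flat
$F$, the structure returns a point of $Q$ and selects at most $\kappa b^\gamma$
children, in time $\tO(b^Em^\rho)$. For a fixed nearest neighbor $p^*$ of $F$ in
$Q$, with probability at least $1-3/b$, the returned point is good or $p^*$ lies
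in a selected child. The construction time is
$\tO(m^{1+\sigma}+(m/b)\,b^{(k+1)(1-\gamma)})$.
\end{theorem}

The \emph{pivot structure} (Section~\ref{sec:pivot}) settles the case $\gamma=0$
of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:pivot}
With space and expected time $\tO(n^{k+1}+n^{1+\sigma})$ we can build a structure
that, given a $k$-flat $F$, finds a good point for $P$ and $F$ in time
$\tO(n^\rho)$, with probability $1-o(1)$.
\end{theorem}

For the rest of this section, let $\gamma>0$.

\subsection{Constructing the Data Structure}

We build a tree whose root holds $P$. A node at level $j$ holds at most $m_j$
points, where $m_0=n$ and $m_{j+1}=m_j/b_j$. Write $m_j=n^{1-\mu_j}$. The shape
of the tree depends on two small constants $\beta\ge0$ and
$\delta\in(0,\delta_0]$, to be fixed below. Set
\[
  h(\mu)=\min\{\mu,1-\mu\},\qquad v(\mu)=\gamma\mu-\beta h(\mu),\qquad
  b_j=\max\{\log n,\ n^{\delta h(\mu_j)}\}.
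\]
We will ensure that $\gamma\pm\beta\in[0,k/(k+1)]$. The leaves are at the first
level $J$ with $m_J\le\log^{1/\delta}n$, and they store their points in a list.
For $j<J$ we have $b_j\le m_j^{\delta}$. A node at level $j$ stores an
independent projection structure with parameters $m_j$, $b_j$, and
\[
  \gamma_j=\frac{v(\mu_{j+1})-v(\mu_j)}{\mu_{j+1}-\mu_j}\in[0,k/(k+1)],
\]
and its children are those of the projection structure.

As long as $m_j\ge\sqrt n$, we have $n/m_{j+1}\ge(n/m_j)^{1+\delta}$, starting
from $n/m_1\ge\log n$. Afterwards, $m_{j+1}\le m_j^{1-\delta}$. Thus,
$J=O(\log\log n)$ and $\kappa^J=\tO(1)$. Since
$b_j^{\gamma_j}=n^{v(\mu_{j+1})-v(\mu_j)}$, level $j$ has at most
$\kappa^jn^{(k+1)(\mu_j-v(\mu_j))}$ nodes. Its space requirement is therefore
$\tO(n^{s(\mu_j)})$, where
\begin{equation}\label{equ:space}
  s(\mu)=\tau\mu+(1+\sigma)(1-\mu)+(k+1)\beta h(\mu).
\end{equation}
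The time to construct level $j$ is $\tO(n^{s(\mu_j)}+n^{s(\mu_{j+1})})$.

\subsection{Performing a Query}

We query the projection structure at the root and recurse on the selected
children. Leaves are scanned. Of all points obtained, we return the one closest
to $F$. At most $\kappa^jn^{v(\mu_j)}$ nodes of level $j$ are visited, each at
cost $\tO(b_j^Em_j^\rho)$. The time for level $j$ is thus $\tO(n^{q(\mu_j)})$,
where
\begin{equation}\label{equ:time}
  q(\mu)=\gamma\mu+\rho(1-\mu)+(E\delta-\beta)h(\mu).
\end{equation}
We need $s(\mu)\le\max\{\tau,1+\sigma\}$ and $q(\mu)\le\max\{\gamma,\rho\}$. Note
that $x\mu+y(1-\mu)+|x-y|\,h(\mu)\le\max\{x,y\}$ for all $x,y$ and all
$\mu\in[0,1]$. By~\eqref{equ:space} and~\eqref{equ:time}, it suffices to have
\[
  (k+1)\beta\le|\tau-1-\sigma|
  \qquad\text{and}\qquad
  E\delta\le\beta+|\gamma-\rho|.
\]
There are four cases.
\begin{enumerate}
\item If $\gamma\ne\rho$, take $\beta=0$ and $\delta$ small enough.
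\item If $\gamma=\rho$ and $\tau<1+\sigma$, decrease $\gamma$ slightly. This does
not change the claimed bounds, and the first case applies.
\item If $\gamma=\rho$ and $\tau>1+\sigma$, then $0<\gamma<k/(k+1)$. Take
$\beta>0$ small enough and $\delta\le\beta/E$.
\item If $\gamma=\rho$ and $\tau=1+\sigma$, take $\beta=0$, but use
$b_j=b=2^{\sqrt{\log_2 n}}$ at all levels and stop when $m_j\le b^{1/\delta_0}$.
Then $\kappa^J$, $b^E$, and the size of a leaf are all $2^{O(\sqrt{\log n})}$,
and the same calculation gives the bounds with this overhead.
\end{enumerate}

\noindent
\textbf{Correctness.}
Fix a nearest neighbor $p^*$ of $F$ in $P$. Starting at the root, follow selected
children that contain $p^*$ for as long as possible. Each node on this path uses
new random choices, and $\sum_j3/b_j=o(1)$. So with probability $1-o(1)$, the
guarantee of Theorem~\ref{thm:projection} holds at all of these nodes. Then the
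path ends at a leaf, where we find $p^*$, or at a node that returns a good point.
This proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\noindent
\textbf{Partitions and Cuttings.}
A hyperplane \emph{crosses} a relatively open simplex if it meets the simplex
without containing it.

\begin{theorem}[Matou\v{s}ek~\cite{Matousek92}]\label{thm:partition}
Let $2\le s<m$. Any $m$ points in $\R^{k+1}$ can be partitioned into classes of
size between $s$ and $2s$, each enclosed in a relatively open simplex, so that
every hyperplane crosses $O((m/s)^{k/(k+1)})$ of the simplices. For
$s\ge\sqrt m$, this takes $O(m\log m)$ time.
\end{theorem}

A \emph{$(1/r)$-cutting} for $m$ hyperplanes subdivides space into closed,
possibly unbounded, simplices so that the interior of each is met by at most
$m/r$ of the hyperplanes. These form the \emph{conflict list} of the simplex.

\begin{theorem}[Chazelle~\cite{Chazelle93}]\label{thm:cutting}
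For $m$ hyperplanes in $\R^{k+1}$ and $r\ge1$, a $(1/r)$-cutting of size
$O(r^{k+1})$ and its conflict lists can be found in $O(mr^k)$ time. Moreover, for
a constant $r_0>1$, we can find in $O(m^{k+1})$ time a sequence of
$(1/r_0^i)$-cuttings of size $O(r_0^{i(k+1)})$, $i=0,1,\dots$, in which each
simplex is subdivided into $O(1)$ simplices of the next cutting and the last
conflict lists are empty. Within the same time, the arrangement can be
preprocessed for point location in $O(\log m)$ time.
\end{theorem}

We apply cuttings through the standard duality between points and non-vertical
hyperplanes, which preserves the above--below relation.

\medskip\noindent
\textbf{Random Projections.}
For a $k$-flat $F$, let $L$ be the linear subspace parallel to $F$, and let $\Pi$
be the orthogonal projection onto $L^\perp$. A \emph{Gaussian matrix} has
independent $N(0,1)$ entries. The first lemma is standard; see
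also~\cite{Magen07}.

\begin{lemma}\label{lem:jl}
Let $G$ be a $d'\times d$ Gaussian matrix scaled by $1/\sqrt{d'}$, where $d'$ is
a large enough multiple of $\eps^{-2}\log n$. For a fixed $k$-flat $F$, with
probability at least $1-1/n$, we have $\dist(Gp,GF)\in(1\pm\eps)\dist(p,F)$ for
all $p\in P$.
\end{lemma}
\begin{proof}
On a fixed subspace of dimension at most $k+1$, all singular values of $G$ lie in
$1\pm(\sqrt{k+1}+t)/\sqrt{d'}$ with probability at least
$1-2e^{-t^2/2}$~\cite[Theorem~II.13]{DS01}. Apply this, for each $p\in P$, to the
span of $\{p-f\mid f\in F\}$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $G$ be a $(k+1)\times d$ Gaussian matrix, and fix a $k$-flat $F$. Almost
surely, $GF$ is a non-vertical hyperplane. Let $\ell(p)$ be the signed distance
from $Gp$ to $GF$. For every $p\in\R^d$ and $\theta\in(0,1)$, with probability at
least $1-2\theta$,
\begin{equation}\label{equ:gauss}
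  \theta\dist(p,F)\le|\ell(p)|\le\dist(p,F)/\theta.
\end{equation}
\end{lemma}
\begin{proof}
Almost surely, $GL$ is a uniformly random $k$-dimensional subspace. Its unit
normal $u$ depends only on $G|_L$. Write $p=f+z$ with $f\in F$ and $z\perp L$.
Then $\ell(p)=\langle u,Gz\rangle$, and $Gz$ is independent of $G|_L$. Hence,
$\ell(p)$ is distributed as $N(0,\dist(p,F)^2)$. The lower bound follows because
the standard normal density is below $1/2$, and the upper bound follows from
Markov's inequality.
\end{proof}

\noindent
\textbf{Frames.}
Fix an order on $P$ for breaking ties. The \emph{frame} of a nonempty set $C$ is
the sequence $p_0,\dots,p_{k+1}$ in which $p_0$ is the first point of $C$, and
$p_i$ is the first point of $C$ with maximum distance to
$\aff(p_0,\dots,p_{i-1})$. Repetitions are allowed. Deleting a point outside the
frame does not change the frame. Let $w_i$ be the component of $p_i-p_0$
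orthogonal to $w_1,\dots,w_{i-1}$, and put $\alpha=\|w_{k+1}\|$. The \emph{box}
of $C$ is
\[
  B(C)=\Bigl\{p_0+\sum_{i=1}^k t_iw_i+e\ \Big|\ |t_i|\le1,\ \|e\|\le\alpha,\
  e\perp w_1,\dots,w_k\Bigr\}.
\]
The next lemma is a greedy counterpart of the flat discretization lemma of MNSS.

\begin{lemma}\label{lem:frame}
(i) We have $C\subseteq B(C)$. (ii) Every $p\in B(C)$ can be written as
$p=\sum_{i=0}^k\lambda_ip_i+e$ with $\sum_i\lambda_i=1$, $|\lambda_i|\le2^k$, and
$\|e\|\le\alpha$. (iii) If all points of the frame are within distance $R$ of a
$k$-flat $F$, then $\alpha\le2^{k+2}R$, and all of $B(C)$ is within distance
$2^{k+3}R$ of $F$.
\end{lemma}
\begin{proof}
For $p\in C$, the component of $p-p_0$ orthogonal to $w_1,\dots,w_{i-1}$ has
length at most $\|w_i\|$, by the choice of $p_i$. This proves (i), and it shows
that $\|w_1\|\ge\dots\ge\|w_{k+1}\|$. It also gives
$w_i=(p_i-p_0)-\sum_{j<i}t_{ij}w_j$ with $|t_{ij}|\le1$. By induction, $w_i$ is a
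linear combination of $p_1-p_0,\dots,p_i-p_0$ whose coefficients have total
absolute value at most $2^{i-1}$. This implies (ii).

For (iii), we have $\|\Pi(p_j-p_0)\|\le2R$, so $\|\Pi w_i\|\le2^iR$. If
$\alpha>0$, the span of $w_1,\dots,w_{k+1}$ has dimension $k+1$ and thus contains
a unit vector $u\perp L$. Then
\[
  1=\sum_{i=1}^{k+1}\frac{\langle u,w_i\rangle^2}{\|w_i\|^2}
  \le\sum_{i=1}^{k+1}\frac{4^iR^2}{\alpha^2},
\]
and so $\alpha\le2^{k+2}R$. Finally, a point of $B(C)$ has distance at most
$R+\sum_{i=1}^k2^iR+\alpha\le2^{k+3}R$ to $F$.
\end{proof}

\section{Cluster Structure}\label{sec:cluster}

We prove Theorem~\ref{thm:cluster}. In addition to discretizing the query, as
AIKN and MNSS do, we round the data points along the frame. Set
$A=\lceil(4k+2^{k+2})\Delta/\eps\rceil$.

\subsection{Preprocessing}

Compute the frame of $C$, and write each $p\in C$ as
$\sum_{i=0}^k\lambda_ip_i+e_p$, as in Lemma~\ref{lem:frame}. Round
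$\lambda_1,\dots,\lambda_k$ down to multiples of $1/A$, and adjust $\lambda_0$ so
that the sum remains $1$. Let $\bar\lambda$ be the result, and put
$\tilde p=\sum_i\bar\lambda_ip_i+e_p$. Grouping the points by $\bar\lambda$ gives
$O(A^k)$ groups. Within a group, all points $\tilde p$ have distance at most
$\alpha$ from the \emph{center} $\sum_i\bar\lambda_ip_i$. For each nonempty
group, we build a point structure on the points $\tilde p$. The groups are
disjoint, so this takes time and space $\tO(m^{1+\sigma})$.

\subsection{Processing a Query}

For each group, project its center onto $F$ and take the $k$-dimensional ball in
$F$ of radius $\alpha$ around the projection. Choose $O(A^k)$ grid points in $F$
so that every point of the ball is within distance $\alpha/A$ of one of them.
Query the point structure of the group with each grid point. Among the original
points that correspond to the answers, return the one closest to $F$. The total
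time is $\tO(A^{2k}m^\rho)$.

Let $R=\max_{p\in C}\dist(p,F)$. Since
$p-\tilde p=\sum_{i=1}^k(\lambda_i-\bar\lambda_i)(p_i-p_0)$, the distances from
$p$ and from $\tilde p$ to $F$ differ by at most
$\|\Pi(p-\tilde p)\|\le2kR/A$. Now let $p$ be a nearest neighbor of $F$ in $C$.
The projection of $\tilde p$ onto $F$ lies in the ball for its group, so some
grid point $f$ has $\|\tilde p-f\|\le\dist(\tilde p,F)+\alpha/A$. The answer
$\tilde q$ for $f$ satisfies $\dist(\tilde q,F)\le c\|\tilde p-f\|$. By
Lemma~\ref{lem:frame}(iii),
\[
  \dist(q,F)\le c\Bigl(\dist(C,F)+\frac{2kR+\alpha}{A}\Bigr)+\frac{2kR}{A}
  \le c\Bigl(\dist(C,F)+\frac{\eps R}{\Delta}\Bigr).
\]
If $R\le\Delta\dist(C,F)$, then $q$ is good. This proves
Theorem~\ref{thm:cluster}.

\section{Projection Structure}\label{sec:projection}

We now prove Theorem~\ref{thm:projection}. In this section, the constants in the
$O$-notation depend only on $k$, and $\delta_0\le1/2$ is a small enough constant.

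\subsection{Hyperplane Queries in Low Dimensions}

\begin{lemma}\label{lem:lowdim}
Let $Q\subset\R^{k+1}$ have at most $m$ points, let $\gamma\in[0,k/(k+1)]$, and
let $2\le b\le m^{\delta_0}$. We can construct $O(b^{(k+1)(1-\gamma)})$ subsets of
$Q$ of size at most $m/b$, and a partition of $Q$ into $b^{O(1)}$ \emph{atoms},
with the following property. Given a non-vertical hyperplane $h$, we can select
$O(b^\gamma)$ of the subsets in time $O(b^{k+1})$, so that every atom is contained
in a selected subset or in a closed halfspace bounded by $h$. The selection uses
$O(m)$ space, and the construction takes time $\tO((m/b)\,b^{(k+1)(1-\gamma)})$.
\end{lemma}
\begin{proof}
Let $b_1=b^{\gamma(k+1)/k}$ and $b_2=b/b_1$. Apply Theorem~\ref{thm:partition}
with $s=\lceil m/b_1\rceil$. (If $|Q|\le s$, use a single class and regard it as
crossed by every hyperplane.) This gives at most $b_1$ classes of size at most
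$4m/b_1$, of which any hyperplane crosses $O(b^\gamma)$. For each class, compute a
$(1/(4b_2))$-cutting of the dual hyperplanes. The conflict lists are our subsets.
They have size at most $m/b$, and their number is
$O(b_1b_2^{k+1})=O(b^{(k+1)(1-\gamma)})$. The cuttings take total time
$O(mb_2^k)=O((m/b)\,b^{(k+1)(1-\gamma)})$.

Two points of a class belong to the same atom if, for each simplex of the cutting
for that class, their dual hyperplanes both meet its interior, both pass above its
interior, or both pass below it. These relations are determined by the signs of
$O(b^{k+1})$ affine functions of the point, one for each finite or infinite vertex
of a simplex. Thus, there are $b^{O(1)}$ atoms. They can be found by point
location in time $\tO(m)+b^{O(1)}=\tO(m)$.

Given $h$, we consider each class whose simplex is crossed by $h$. In its cutting,
we find a simplex that contains the dual point of $h$, and we select its conflict
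list. An atom of this class is contained in the list, or all its dual hyperplanes
pass on the same side of the simplex. In the latter case, the atom lies in a
closed halfspace bounded by $h$. The same holds for all atoms of classes that are
not crossed.
\end{proof}

\subsection{Preprocessing}

Choose a $(k+1)\times d$ Gaussian matrix $G$, which is almost surely injective on
$Q$, and apply Lemma~\ref{lem:lowdim} to $GQ$. We regard the resulting subsets and
atoms as subsets of $Q$. The subsets become children. Let $a=b^{O(1)}$ be the
bound on the number of atoms, and set
\[
  s=\lceil(k+2)ab^2\rceil,\qquad \theta=\frac{1}{b(s+1)},\qquad
  \Delta=\frac{2^{k+5}}{\theta^4}.
\]
Independently of $G$, draw $s$ uniform samples from $Q$ with replacement, and let
$X$ be the resulting set. The \emph{core} of an atom $Z$ is $Z\cap B(X\cap Z)$; it
is empty if $X\cap Z$ is empty. For each nonempty core, we build a cluster
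structure with parameter $\Delta$. Points that belong to no core are
\emph{outliers}. If there are at most $m/b$ outliers, they form one additional
child, and otherwise we discard them. Since the cores are disjoint, the space and
construction time are as claimed.

\begin{lemma}\label{lem:outliers}
With probability at least $1-1/b$, there are at most $m/b$ outliers.
\end{lemma}
\begin{proof}
Fix $G$, and consider $s+1$ independent samples. Suppose that one of them is an
outlier with respect to the other $s$. Then it differs from all the others, by
Lemma~\ref{lem:frame}(i). It also belongs to the frame of the samples in its atom,
because otherwise deleting it would leave the box unchanged. Hence, at most
$(k+2)a$ of the $s+1$ samples have this property. By symmetry, a uniformly random
point of $Q$ is an outlier with respect to $X$ with probability at most
$(k+2)a/(s+1)\le1/b^2$. Now apply Markov's inequality.
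\end{proof}

\subsection{Processing a Query}

Compute $r=\dist(X,F)$. If $r=0$, we return a sample point on $F$. Otherwise, we
query the cluster structures of all cores and return the best answer. With $\ell$
as in Lemma~\ref{lem:gauss}, consider the two slabs
\[
  \text{\emph{narrow}: } |\ell|\le\theta r/2,
  \qquad\qquad
  \text{\emph{wide}: } |\ell|\le2r/\theta.
\]
We select the children that Lemma~\ref{lem:lowdim} gives for their four bounding
hyperplanes in $\R^{k+1}$, and the outlier child. These are $O(b^\gamma)$
children, and the query time is $\tO(b^{O(1)}m^\rho)$.

\begin{lemma}\label{lem:step}
With probability at least $1-3/b$, the returned point is good or $p^*$ lies in a
selected child.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:gauss} and~\ref{lem:outliers}, with probability at least
$1-3/b$, the outliers form a child and~\eqref{equ:gauss} holds for all
$p\in X\cup\{p^*\}$. Assume this. Assume also that $r>0$ and that $p^*$ lies in no
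selected child. Then $p^*$ lies in the core of its atom $Z$, so
$X\cap Z\ne\emptyset$. Furthermore, by Lemma~\ref{lem:lowdim}, if $p^*$ lies
strictly inside one of the two slabs, then that slab contains all of $Z$.

Let $r^*=\dist(p^*,F)\le r$. Since $|\ell(p^*)|\le r/\theta$, the wide slab
contains $Z$. By~\eqref{equ:gauss}, all points of $X\cap Z$ are within distance
$2r/\theta^2$ of $F$. By Lemma~\ref{lem:frame}(iii), the core of $Z$ is within
distance $2^{k+4}r/\theta^2$ of $F$.

On the other hand, every $p\in X$ has $|\ell(p)|\ge\theta r$, so the narrow slab
does not contain $Z$. It follows that $|\ell(p^*)|\ge\theta r/2$, and thus
$r^*\ge\theta^2r/2$. Hence, the core of $Z$ is within distance $\Delta r^*$ of
$F$. It contains $p^*$, so its cluster structure returns a good point.
\end{proof}

This completes the proof of Theorem~\ref{thm:projection}.

\section{Pivot Structure}\label{sec:pivot}

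It remains to prove Theorem~\ref{thm:pivot}. We first solve a discretized problem,
and we reduce to it in Section~\ref{sec:reduction}. In this section, $\|\cdot\|$
denotes the $\ell_\infty$-norm, while $\dist$ is still Euclidean. We set
$U=n^{10}$, $D=d-k$, and $H=6(k+1)(D+1)$.

\begin{lemma}\label{lem:discrete}
Let $Q$ be a set of $m\le n$ \emph{items}. Each item $p$ has a nonzero vector
$x_p\in\Z^{k+1}$ with $\|x_p\|\le U$, and a vector $y_p\in\R^D$. With space and
expected time $\tO(m^{k+1})$, we can construct a family $\mathcal W$ of subsets of
$Q$ with
\[
  \sum_{W\in\mathcal W}|W|^{1+\sigma}=\tO(m^{k+1}+m^{1+\sigma}),
\]
and a structure that, given a matrix $M\in\R^{D\times(k+1)}$, lists $\tO(1)$
members of $\mathcal W$ in time $\tO(1)$. Write $z_p=y_p-Mx_p$, and suppose that
all entries of $M$ and of the vectors $z_p$ are at most $U$ in absolute value.
Then every item $p^*$ with $\|z_{p^*}\|\le1$ lies in a listed set $W$ with
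$\|z_p\|\le H$ for all $p\in W$.
\end{lemma}

\subsection{Preprocessing}

Give the items the \emph{ranks} $1,\dots,m$ in random order. We also create $k+1$
\emph{dummies} of rank $0$, whose $x$-vectors are the unit vectors and whose
$y$-vectors are $0$.

Consider a set $S=\{s_1,\dots,s_k\}$ of items or dummies with linearly independent
$x$-vectors. Let $\nu(x)=\det(x,x_{s_1},\dots,x_{s_k})$, and fix a vector $x_0$
with $\nu(x_0)=1$. For every item or dummy $p$ with $\nu_p=\nu(x_p)\ne0$, define
$\xi_p\in\R^k$ and $\eta_p\in\R^D$ by
\[
  \frac{x_p}{\nu_p}=x_0+\sum_{j=1}^k\xi_{p,j}\,x_{s_j},
  \qquad
  \eta_p=\frac{y_p}{\nu_p}-\sum_{j=1}^k\xi_{p,j}\,y_{s_j}.
\]
These vectors do not depend on the query. For any query $M$, substituting gives
\begin{equation}\label{equ:residual}
  \frac{z_p}{\nu_p}=\eta_p-f(\xi_p),
  \qquad\text{where}\quad f(\xi)=Mx_0-\sum_{j=1}^k\xi_j\,z_{s_j}.
\end{equation}

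A \emph{grid} for $S$ is specified by powers of two
$a,g,g_1,\dots,g_k\in[n^{-\chi},n^{\chi}]$, for a large constant $\chi$, and a
shift $\iota\in\{0,\dots,D\}$. It divides $\R^k$ into half-open \emph{blocks} with
side lengths $g_1,\dots,g_k$. It divides $\R^D$ into half-open \emph{cubes} of
side length $g$, shifted by $\iota g/(D+1)$ in every coordinate (such diagonal
shifts are used by Chan~\cite{Chan98}). The items with $a\le|\nu_p|<2a$ are grouped
into \emph{cells}, according to the block of $\xi_p$ and the cube of $\eta_p$.
Dummies belong to no cell. The \emph{representative} of a cell is its item of
smallest rank.

There are $O(m^k)$ sets $S$, each with $\tO(1)$ grids. We store the nonempty cells
of each grid in a search tree, for a total of $\tO(m^{k+1})$ time and space. Let
$\pi(S)$ be the largest rank in $S$. A cell for $S$ is \emph{fresh} if it has no
item of rank less than $\pi(S)$. The family $\mathcal W$ consists of the fresh
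cells.

The cells do not depend on the ranks. A fixed cell $W$ has no item of rank less
than $\pi\ge1$ with probability at most $(1-|W|/m)^{\pi-1}$. By a union bound over
all cells and all $\pi$, with high probability every fresh cell for every $S$ has
size $O(m\log n/(\pi(S)+1))$. We redraw the ranks until this holds. There are
$O((\pi+1)^{k-1})$ sets $S$ with $\pi(S)=\pi$, and the cells of one grid are
disjoint. Therefore,
\[
  \sum_{W\in\mathcal W}|W|^{1+\sigma}
  =\tO\Bigl(\sum_{\pi=0}^m(\pi+1)^{k-1}\,m\,\Bigl(\frac{m}{\pi+1}\Bigr)^{\sigma}\Bigr)
  =\tO(m^{k+1}+m^{1+\sigma}).
\]

\subsection{Processing a Query}

Let $\omega_p=\max\{1,\|z_p\|\}$. Under the assumption of
Lemma~\ref{lem:discrete}, we have $\omega_p\le U$ for all items and dummies. Set
$K=4H$ and $\Lambda=5(k+1)^2KH$.

A \emph{basis} $T$ consists of $k+1$ items or dummies with linearly independent
$x$-vectors, each with a \emph{weight} $\wt_t\ge\omega_t$. Its \emph{volume} is
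$|\det(x_t)_{t\in T}|/\prod_{t\in T}\wt_t$. It defines a norm on $\R^{k+1}$ by
\[
  N_T\Bigl(\sum_{t\in T}\mu_tx_t\Bigr)=\max_{t\in T}|\mu_t|\,\wt_t,
\]
and we abbreviate $N_T(p)=N_T(x_p)$. By Cramer's rule, exchanging the element that
attains this maximum for $p$, with weight $\wt_p$, multiplies the volume by
$N_T(p)/\wt_p$.

To \emph{probe} $T$, we go through all $t\in T$, all grids for
$S=T\setminus\{t\}$, and all blocks that are at most $2\Lambda+1$ steps away from
the block of $\xi_t$ in each coordinate. For each such block, with lowest corner
$\xi$, we look up the cell given by this block and the cube that contains
$f(\xi)$. A probe finds $\tO(1)$ cells in time $\tO(1)$.

\begin{claim}\label{clm:probe}
Let $T$ be a basis with weights at most $(k+1)U^2$. Let $p$ be an item, and let
$\theta\le(k+1)U^2$ satisfy $\omega_p\le\theta$ and $N_T(p)\le\Lambda\theta$. Then
probing $T$ finds a cell that contains $p$ and in which every item $q$ has
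$\omega_q\le H\theta$ and $N_T(q)\ge N_T(p)/2$.
\end{claim}
\begin{proof}
Write $x_p=\mu_tx_t+\sum_j\mu_jx_{s_j}$, where $t$ attains the maximum in
$N_T(p)$ and $S=T\setminus\{t\}$. Then $\nu_p=\mu_t\nu_t$ is a nonzero integer,
and $\xi_{p,j}-\xi_{t,j}=\mu_j/\nu_p$. Choose the power of two $a$ with
$a\le|\nu_p|<2a$, put $\phi=\theta/a$, and choose powers of two with
\[
  \frac{\phi}{2\wt_{s_j}}<g_j\le\frac{\phi}{\wt_{s_j}},
  \qquad
  (k+1)(D+1)\phi<g\le2(k+1)(D+1)\phi.
\]
They lie in the allowed range if $\chi$ is large enough. We have
$|\xi_{p,j}-\xi_{t,j}|\le\Lambda\theta/(a\wt_{s_j})\le2\Lambda g_j$, so the probe
considers the block of $\xi_p$. Let $\xi$ be its lowest corner. Since
$\|z_{s_j}\|\le\wt_{s_j}$, the value of $f$ on this block differs from $f(\xi)$ by
at most $k\phi$. By~\eqref{equ:residual},
\[
  \|\eta_p-f(\xi)\|\le\|z_p\|/|\nu_p|+k\phi\le(k+1)\phi<g/(D+1).
\]
In each of the $D$ coordinates, at most one shift separates $\eta_p$ from
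$f(\xi)$. So for one of the $D+1$ shifts they lie in the same cube, and the probe
finds the cell of $p$.

Let $q$ be an item in this cell. Again by~\eqref{equ:residual},
$\|z_q\|\le2a(g+k\phi)\le H\theta$. The coefficient of $x_t$ in $x_q$ is
$\nu_q/\nu_t$, so $N_T(q)\ge|\nu_q/\nu_p|\,N_T(p)\ge N_T(p)/2$.
\end{proof}

The query works in rounds $i=0,1,\dots$ and maintains a list $Y_i$ of weighted
items and dummies. An item may occur several times, with different weights.
Initially, $Y_0$ holds the dummies, with weights $\wt_t=\omega_t$. Round $i$
proceeds as follows.
\begin{enumerate}
\item By exhaustive search, find a basis $T_i$ of maximum volume in $Y_i$. Write
$N_i=N_{T_i}$.
\item Probe $T_i$, and list all fresh cells that are found.
\item Call the representative $q$ of a found cell \emph{improving} if
$N_i(q)\ge2\omega_q$. If there is none, stop. Otherwise, obtain $Y_{i+1}$ by adding
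the improving representative $q$ of smallest rank, with weight $\wt_q=N_i(q)/2$.
\end{enumerate}

The weight in Step~3 is the largest one that doubles the volume. This damping
keeps the norm from dropping abruptly. Indeed, since $T_i$ has maximum volume,
every $t\in Y_i$ has $N_i(t)\le\wt_t$, and hence every $t\in Y_{i+1}$ has
$N_i(t)\le2\wt_t$. Expanding a vector in the basis $T_j$ or $T_{i+1}$ and applying
the triangle inequality, we obtain
\begin{equation}\label{equ:norms}
  N_i\le(k+1)N_j\quad\text{for } j\le i,
  \qquad\text{and}\qquad
  N_i\le2(k+1)N_{i+1}.
\end{equation}
Every item has $N_0(p)\le U^2$, so all values $N_i(p)$ and all weights are at most
$(k+1)U^2$, as Claim~\ref{clm:probe} requires. The volume starts at $U^{-(k+1)}$ or
more, at least doubles in each round, and never exceeds $(k+1)!\,U^{k+1}$. Thus,
there are $O(\log n)$ rounds, and the query takes time $\tO(1)$. If the assumption
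on $M$ fails, we simply stop after this many rounds.

\begin{claim}\label{clm:ranks}
(i) If $i$ is the last round, then $N_i(p)\le K\omega_p$ for all items $p$.
(ii) In any round $i$, let $\pi_i$ be the largest rank in $Y_i$. Then
$N_i(p)\le(k+1)K\omega_p$ for all items $p$ of rank less than $\pi_i$.
\end{claim}
\begin{proof}
Suppose that $N_j(p)>K\omega_p$ in some round $j$. By Claim~\ref{clm:probe} with
$\theta=N_j(p)/K$, the probe finds a cell containing $p$ whose representative $q$
has $N_j(q)\ge K\theta/2=2H\theta\ge2\omega_q$. So there is an improving
representative whose rank is at most that of $p$. This proves (i). For (ii), let
$j<i$ be a round in which the item of rank $\pi_i$ was added. By the choice in
Step~3, all items $p$ of smaller rank have $N_j(p)\le K\omega_p$. Now
use~\eqref{equ:norms}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:discrete}]
Only the correctness of the query remains. Let $\omega_{p^*}=1$, and let $i$ be the
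first round with $N_i(p^*)\le\Lambda$. It exists by Claim~\ref{clm:ranks}(i). By
Claim~\ref{clm:probe} with $\theta=1$, round $i$ finds a cell $W\ni p^*$, for some
$S\subset T_i$, in which all items $q$ have $\omega_q\le H$ and
$N_i(q)\ge N_i(p^*)/2$. We must show that $W$ is fresh.

If $i=0$, then $\pi(S)=0$, and there is nothing to prove. Otherwise,
$N_{i-1}(p^*)>\Lambda$, and~\eqref{equ:norms} gives, for all $q\in W$,
\[
  N_i(q)>\frac{\Lambda}{4(k+1)}>(k+1)KH\ge(k+1)K\omega_q.
\]
By Claim~\ref{clm:ranks}(ii), every $q\in W$ has rank at least $\pi_i\ge\pi(S)$.
\end{proof}

\subsection{Reduction to the Discretized Problem}\label{sec:reduction}

Let $p^*$ be a nearest neighbor of $F$ in $P$, and let $r^*=\dist(p^*,F)$. We first
isolate sets in which all distances to $F$ are at most $n^{O(1)}r^*$, and then we
round coordinates.

\begin{lemma}\label{lem:coarse}
With time and space $\tO(n^{k+1})$, we can construct a family $\mathcal C$ of
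subsets of $P$, with $\sum_{C\in\mathcal C}|C|^s=\tO(n^{k+1}+n^s)$ for each
constant $s\ge1$, and a structure for the following query. Given $F$, it finds a
point $p'\in P$ and $O(\log^2n)$ members of $\mathcal C$ in time $\tO(1)$. With
probability $1-o(1)$, we have $\dist(p',F)\le2n^4r^*$, and, if $r^*>0$, one of the
members contains $p^*$ and lies within distance $4n^8r^*$ of $F$.
\end{lemma}
\begin{proof}
Project $P$ to $\R^{k+1}$ with a Gaussian matrix, and build the standard two-level
structure for slab queries, as follows. Take the sequence of cuttings from
Theorem~\ref{thm:cutting} for the dual hyperplanes. For each simplex, consider the
points in the conflict list of its parent but not in its own, and split them into
two sets according to the side on which their duals pass. For each such set, repeat
the construction once. The second-level sets form $\mathcal C$. For each $i$, they
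include $\tO(r_0^{i(k+1)})$ sets of total depth $i$, each of size $O(n/r_0^i)$,
which gives the bounds on space and on $\sum_C|C|^s$. Given a slab, we locate the
dual of one bounding hyperplane in the first level and that of the other in the
second. This yields $O(\log^2n)$ disjoint members of $\mathcal C$ whose union
contains all points in the interior of the slab and no point outside the slab.

By Lemma~\ref{lem:gauss}, with probability at least $1-2/n$,
inequality~\eqref{equ:gauss} holds for all $p\in P$ with $\theta=n^{-2}$. Start
with any $p'\in P$. While $\ell(p')\ne0$, query the slab $|\ell|\le|\ell(p')|/2$;
stop if no point is reported, and otherwise replace $p'$ by a uniformly random
reported point. Each reported set consists of points from the previous one that
have smaller $|\ell|$ than the chosen point. Its expected size thus halves, and
with high probability $O(\log n)$ iterations suffice; we allow no more. In the
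end, $|\ell(p')|\le2|\ell(p^*)|$, so $\tilde r=\dist(p',F)\le2n^4r^*$.

Finally, if $\tilde r>0$, we report the sets for the slab $|\ell|\le2n^2\tilde r$.
Its interior contains $p^*$, and all points of $P$ in it have distance at most
$2n^4\tilde r\le4n^8r^*$ to $F$.
\end{proof}

\noindent
\textbf{Preprocessing.}
Consider a nonempty set $C\in\mathcal C$ and a set $I$ of $k$ coordinates; there
are $\binom dk=\tO(1)$ choices for $I$. Write $p=(u_p,v_p)$, where $u_p\in\R^k$
holds the coordinates in $I$ and $v_p\in\R^D$ holds the others. A frame in $\R^k$
has $\alpha=0$. So Lemma~\ref{lem:frame}, applied to the points $u_p$, gives
$p_0,\dots,p_k\in C$ such that every $p\in C$ has
$u_p=\sum_i\lambda_{p,i}u_{p_i}$, with $\sum_i\lambda_{p,i}=1$ and
$|\lambda_{p,i}|\le2^k$. Define
\[
  x_p=\bigl(\lfloor n^9\lambda_{p,i}\rfloor\bigr)_{i=0}^k,\qquad
  v'_p=v_p-\sum_{i=0}^k\lambda_{p,i}v_{p_i},\qquad
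  V=\max_{p\in C}\|v'_p\|.
\]
Then $x_p\ne0$ and $\|x_p\|\le U$. We build $O(\log n)$ instances of
Lemma~\ref{lem:discrete} on $C$: one with $y_p=0$ for all $p$, and one with
$y_p=v'_p/((k+3)r)$ for each power of two $r\in[V/n^9,V)$. For every set $W$ in
the resulting families, we build a cluster structure on the original points of
$W$, with $\Delta=2\sqrt d\,((k+3)H+2)=\tO(1)$. The total space and expected time
are
\[
  \tO(n^{k+1})+\sum_{C\in\mathcal C}\tO\bigl(|C|^{k+1}+|C|^{1+\sigma}\bigr)
  =\tO(n^{k+1}+n^{1+\sigma}).
\]

\noindent
\textbf{Query.}
Apply Lemma~\ref{lem:coarse}, and let $\tilde r=\dist(p',F)$. If $\tilde r=0$, we
are done. Otherwise, take a $d\times k$ matrix whose columns span $L$, and choose
$I$ to maximize the absolute value of its $k\times k$ minor. By Cramer's rule, $F$
is the graph $v=\Phi(u)$ of an affine map whose linear part has entries in
$[-1,1]$. Thus, the vectors $\zeta_p=v_p-\Phi(u_p)$ satisfy
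\begin{equation}\label{equ:graph}
  \dist(p,F)/\sqrt d\ \le\ \|\zeta_p\|\ \le\ (k+1)\dist(p,F).
\end{equation}
We go through all reported sets $C$ and all powers of two
$r\in[\tilde r/(2n^4),2\tilde r]$. If $r\ge V$, we take the instance with $y_p=0$,
and otherwise the instance for $r$, if it exists. We query it with the matrix $M$
whose columns are $-\zeta_{p_i}/((k+3)rn^9)$, for $i=0,\dots,k$. Then we query the
cluster structures of all listed sets, and we return the best answer. This takes
time $\tO(n^\rho)$.

\medskip\noindent
\textbf{Correctness.}
Suppose that the query of Lemma~\ref{lem:coarse} succeeds. If $r^*=0$, then
$\tilde r=0$. Otherwise, consider the set $C\ni p^*$ given by the lemma, and the
value $r$ with $r^*\le r<2r^*$. By~\eqref{equ:graph}, all $p\in C$ have
$\|\zeta_p\|=O(n^8r)$. Since $\Phi$ is affine,
\[
  \zeta_p=v'_p+\sum_{i=0}^k\lambda_{p,i}\,\zeta_{p_i}.
\]
This shows that $V=O(n^8r)\le n^9r$, so the required instance exists. Replacing
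$\lambda_p$ by $x_p/n^9$ changes the right-hand side by $O(r/n)\le r$. Replacing
$v'_p$ by $0$, which we do only if $r\ge V$, changes it by at most $r$. Hence,
\[
  \|(k+3)r\,z_p-\zeta_p\|\le2r\qquad\text{for all } p\in C.
\]
It follows that the entries of the $z_p$, like those of $M$, are at most $U$ in
absolute value. By~\eqref{equ:graph}, we also get $\|z_{p^*}\|\le1$. So
Lemma~\ref{lem:discrete} lists a set $W\ni p^*$ in which $\|z_p\|\le H$ for all
$p$. Using~\eqref{equ:graph} once more, every $p\in W$ has
$\dist(p,F)\le\sqrt d\,((k+3)H+2)r\le\Delta r^*$. The cluster structure of $W$
therefore returns a good point. This proves Theorem~\ref{thm:pivot}.

\section{Conclusion}

We have shown that $k$-ANN queries can be answered within the larger of two
bounds: the cost of point queries in high dimensions, and the best known cost of
hyperplane emptiness in $\R^{k+1}$. This holds for every choice of space, from
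near-linear space to the regime of polylogarithmic query time.

Our overhead is polylogarithmic except when $\gamma=\rho>0$ and $\tau=1+\sigma$.
There, all levels of the tree are equally expensive, and we could not remove the
factor $2^{O(\sqrt{\log n})}$. Our evidence for optimality is conditional, since
the known lower bounds for the two special cases are tight only in restricted
models. It would also be interesting to make the exponents of $\log n$ and
$1/\eps$ in the query time independent of $k$.

\begin{thebibliography}{99}
\small

\bibitem{ARS17}
P.~K. Agarwal, N.~Rubin, and M.~Sharir.
Approximate nearest neighbor search amid higher-dimensional flats.
In \emph{Proc. 25th ESA}, 2017.

\bibitem{AIKN09}
A.~Andoni, P.~Indyk, R.~Krauthgamer, and H.~L. Nguy\~{\^{e}}n.
Approximate line nearest neighbor in high dimensions.
In \emph{Proc. 20th SODA}, 2009.

\bibitem{ALRW17}
A.~Andoni, T.~Laarhoven, I.~Razenshteyn, and E.~Waingarten.
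Optimal hashing-based time--space trade-offs for approximate near neighbors.
In \emph{Proc. 28th SODA}, 2017. arXiv:1608.03580.

\bibitem{AK08}
B.~Awerbuch and R.~Kleinberg.
Online linear optimization and adaptive routing.
\emph{J. Comput. System Sci.}, 74, 2008.

\bibitem{Chan98}
T.~M. Chan.
Approximate nearest neighbor queries revisited.
\emph{Discrete Comput. Geom.}, 20, 1998.

\bibitem{Chazelle93}
B.~Chazelle.
Cutting hyperplanes for divide-and-conquer.
\emph{Discrete Comput. Geom.}, 9, 1993.

\bibitem{DS01}
K.~R. Davidson and S.~J. Szarek.
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, volume~1. North-Holland, 2001.

\bibitem{Erickson00}
J.~Erickson.
Space-time tradeoffs for emptiness queries.
\emph{SIAM J. Comput.}, 29, 2000.

\bibitem{GW01}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: analysis and applications in geometric optimization.
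\emph{Discrete Comput. Geom.}, 25, 2001.

\bibitem{HIM18}
S.~Har-Peled, P.~Indyk, and S.~Mahabadi.
Approximate sparse linear regression.
In \emph{Proc. 45th ICALP}, 2018. arXiv:1609.08739.

\bibitem{HIM12}
S.~Har-Peled, P.~Indyk, and R.~Motwani.
Approximate nearest neighbor: towards removing the curse of dimensionality.
\emph{Theory of Computing}, 8, 2012.

\bibitem{HV04}
S.~Har-Peled and K.~R. Varadarajan.
High-dimensional shape fitting in linear time.
\emph{Discrete Comput. Geom.}, 32, 2004.

\bibitem{KOR00}
E.~Kushilevitz, R.~Ostrovsky, and Y.~Rabani.
Efficient search for approximate nearest neighbor in high dimensional spaces.
\emph{SIAM J. Comput.}, 30, 2000.

\bibitem{Magen07}
A.~Magen.
Dimensionality reductions in $\ell_2$ that preserve volumes and distance to affine
spaces. \emph{Discrete Comput. Geom.}, 38, 2007.

\bibitem{Mahabadi15}
S.~Mahabadi.
Approximate nearest line search in high dimensions.
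In \emph{Proc. 26th SODA}, 2015.

\bibitem{Matousek92}
J.~Matou\v{s}ek.
Efficient partition trees.
\emph{Discrete Comput. Geom.}, 8, 1992.

\bibitem{Matousek93}
J.~Matou\v{s}ek.
Range searching with efficient hierarchical cuttings.
\emph{Discrete Comput. Geom.}, 10, 1993.

\bibitem{MNSS15}
W.~Mulzer, H.~L. Nguy\~{\^{e}}n, P.~Seiferth, and Y.~Stein.
Approximate $k$-flat nearest neighbor search.
In \emph{Proc. 47th STOC}, 2015. arXiv:1411.1519.

\bibitem{XYL26}
J.~Xie, J.~X. Yu, and Y.~Liu.
Fast approximate line nearest neighbor search.
arXiv:2610.37256, 2026.

\end{thebibliography}

\end{document}
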